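\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\title{\textbf{The structure of finite Morse index solutions to a free boundary problem in higher dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite Morse index solutions of the free boundary Allen--Cahn problem in $\R^n$, $n\ge3$. In $\R^3$, a solution with connected transition set and unbounded free boundary has quadratic energy growth, finite total curvature and finitely many parallel ends, each planar or catenoidal. In every dimension, natural energy growth leaves two possibilities: finitely many parallel ends, or $n\ge8$ and a single end whose tangent cones at infinity have multiplicity one. With no growth assumption, we show in every dimension that there are finitely many ends if the curvature of the free boundary tends to zero at infinity. For $n\le7$ this condition implies natural energy growth.
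\end{abstract}

\tableofcontents

\section{Introduction}

The Morse index of a complete minimal hypersurface in $\R^n$ controls its shape at infinity. In $\R^3$, finite index implies finite total curvature (Fischer-Colbrie \cite{FC}). In higher dimensions a stable hypersurface has one end (Cao--Shen--Zhu \cite{CSZ}), and one of finite index has finitely many (Li--Wang \cite{LW}). Under Euclidean area growth the ends are planar for $4\le n\le7$ (Tysk \cite{Ty}). The stable Bernstein theorem is now known for all $n\le7$; see \cite{CL,CLMS,Maz,HLW}.

For the Allen--Cahn equation the corresponding problem is the following one, recorded in \cite{W}.

\medskip\noindent{\bf Conjecture.} {\it Finite Morse index implies finitely many ends.}\medskip

It was proved in the plane by Wang and Wei \cite{WW}, and in $\R^3$ by Liu, Wang, Wei and Wu \cite{LWWW}. Solutions with natural energy growth were analysed by Florit-Simon \cite{FS} and, up to dimension ten, by Liu, Luo, Wang, Wei, Wei and Wu \cite{L6}. Long and Zou \cite{LZ} derived this growth from finite index for $4\le n\le9$, building on \cite{OAI}. These results use the attraction between neighbouring transition layers.

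K. Wang \cite{W} proved the conjecture in the plane for two free boundary models. Here we study the first of them in higher dimensions. Its layers do not attract each other, so different arguments are needed.

\subsection{The problem}

We consider continuous functions $u:\R^n\to[-1,1]$ with
\begin{equation}\label{eq}
\Delta u=0\ \text{ in }\Om:=\{|u|<1\},\qquad |\nabla u|=1\ \text{ on }\partial\Om .
\end{equation}
Solutions are classical: $\Om\ne\emptyset$ lies locally on one side of its smooth boundary, and $u\in C^2(\overline\Om)$. They are critical points of $\int(|\nabla u|^2+\chi_\Om)$, with second variation
\[
Q(\eta)=\int_\Om|\nabla\eta|^2-\int_{\partial\Om}H\eta^2 .
\]
Here $H\nu$ is the mean curvature vector of $\partial\Om$, and $\nu$ is the outer normal of $\Om$. Finite Morse index implies that $u$ is \emph{stable outside a compact set} $K$, that is, $Q(\eta)\ge0$ for Lipschitz $\eta$ with compact support in $\overline\Om\setminus K$. The \emph{number of ends} of $\Om$ is the supremum over $R$ of the number of unbounded components of $\Om\setminus\overline{B_R}$. By \emph{natural energy growth} we mean
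\begin{equation}\label{growth}
\int_{B_R}\big(|\nabla u|^2+\chi_\Om\big)\le CR^{n-1}\qquad\text{for all }R\ge1 .
\end{equation}

The model was studied in \cite{CC,Kam}. Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS} classified its stable solutions in $\R^3$. Second order estimates and varifold limits are treated in \cite{An,AT}. We know of no earlier structure theorem for finite index solutions when $n\ge3$.

\begin{thm}\label{main1}
Let $n\ge3$, and let $u$ be a solution of \eqref{eq} which is stable outside a compact set and satisfies \eqref{growth}. Then one of the following holds.
\begin{itemize}
\item[{\rm(I)}] After a rotation, $\Om$ is, outside a compact set, a disjoint union of $N\ge1$ sets $\{f_i^-(x')<x_n<f_i^+(x')\}$. Moreover:
\begin{enumerate}
\item with $\Gamma=\log|x'|$ for $n=3$ and $\Gamma=|x'|^{3-n}$ for $n\ge4$,
\[f_i^\pm=b_i\pm1+a_i\Gamma+O\big(|x'|^{3-n-\frac1{2n}}\big);\]
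\item the balancing formula $\sum_ia_i=0$ holds;
\item the total curvature $\int_\Om|\nabla^2u|^2$ is finite;
\item if $N=1$, or if $u$ is stable in $\R^n$, then $u$ is one dimensional.
\end{enumerate}
\item[{\rm(II)}] $n\ge8$ and $\Om$ has exactly one end. Every blowing down limit is a non-flat stable minimal cone of multiplicity one, smooth outside a closed set of dimension at most $n-8$.
\end{itemize}
\end{thm}

Solutions modelled on catenoids and on the Simons cone were constructed in \cite{LWW}. The multiplicity statement in (II) has no upper bound on the dimension. It fails for minimal hypersurfaces, as the union of two disjoint minimizers asymptotic to the Simons cone shows.

Our second result makes no assumption on the energy. Let $A$ denote the second fundamental form.

\begin{thm}\label{main2}
Let $n\ge3$, and let $u$ be a solution of \eqref{eq} which is stable outside a compact set, with $\Om$ connected. Assume that
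\begin{equation}\label{flat}
|A_{\partial\Om}(x)|\to0\quad\text{as }|x|\to\infty .
\end{equation}
\begin{enumerate}
\item $\Om$ has finitely many ends.
\item Suppose $\partial\Om$ is unbounded, and either $n\le7$ or
\begin{equation}\label{decay}
|A_{\partial\Om}(x)|\le C/|x| .
\end{equation}
Then \eqref{growth} holds, and hence so does the conclusion of Theorem \ref{main1}.
\end{enumerate}
\end{thm}

The free boundary must be unbounded in (2). Indeed, for $0<r\le2(n-2)$ the function $-1+\frac r{n-2}\big(1-(r/|x|)^{n-2}\big)_+$ solves \eqref{eq}, with $\Om=\R^n\setminus\overline{B_r}$.

In $\R^3$, \cite[Corollary 1.3]{CFFS} shows that a solution which is stable in a large ball $B_R(x)$, $x\in\partial\Om$, has level sets of curvature at most $C/R$ in $B_{R/2}(x)$. This gives \eqref{decay}, so the conjecture holds there for \eqref{eq} without further hypotheses.

\begin{coro}\label{main3}
Let $u$ be a finite Morse index solution of \eqref{eq} in $\R^3$, with $\Om$ connected and $\partial\Om$ unbounded. Then $u$ has quadratic energy growth and satisfies {\rm(I)}.
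\end{coro}

For $n\ge4$ we do not prove the conjecture in full: we need either \eqref{growth} or \eqref{flat}. Condition \eqref{flat} means that translations of $u$ to infinity become one dimensional. In the plane, \cite{W} obtains it from stability.

\subsection{Idea of the proof}

The main tool for Theorem \ref{main1} is an analogue of the tilt inequality of Schoen and Simon \cite{SS}. The horizontal gradient alone does not control the whole Hessian. We combine it with a small multiple of the discrepancy $1-|\nabla u|^2$, and obtain an exact inequality which needs no a priori closeness to a one dimensional solution. We then truncate and iterate as Bellettini \cite{Be} did for minimal hypersurfaces. This gives a sheeting theorem in every dimension. Regularity of the blowing down limits follows from Wickramasekera's theorem \cite{Wi}, as in \cite{TW}.

The thickness of the layers replaces their interaction. If two layers are close, the width of the gap between them, plus $2$, is asymptotically a supersolution of the Jacobi operator. On a non-flat cone such a function must decay, a fact exploited by Simon \cite{Si}. But this one is at least $2$.

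For Theorem \ref{main2} we transfer stability to one level set and apply the method of Li and Wang \cite{LW}. The gap function then shows that an end whose layers come close to others is a single flat layer.

\medskip
Part I proves Theorem \ref{main1} and Part II proves Theorem \ref{main2}. Throughout,
\[
m=n-1,\qquad p=\nabla u,\qquad v=1-|p|^2,\qquad \rho=\tfrac12(1+|p|^2).
\]
Volume integrals are taken within $\Om$. Constants may depend on $n$ and on the constants in \eqref{growth} and \eqref{decay}.

\part{Solutions with natural energy growth}

\section{Uniform estimates}

Classical solutions are smooth up to the boundary \cite{KN}. They satisfy $|p|\le1$ by \cite[Proposition 2.1]{W}, which is valid in every dimension. On $\partial\Om$ we have $\nu=up$, and differentiating $|p|=1$ shows that $\nu$ is an eigenvector of $\nabla^2u$. Hence
\begin{equation}\label{basic}
\partial_\nu p=Hp,\quad H\ge0,\quad v=0\ \text{ on }\partial\Om;\qquad \Delta v=-2|\nabla^2u|^2\ \text{ in }\Om .
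\end{equation}
Green's formula gives, for smooth compactly supported $\zeta$,
\begin{equation}\label{green}
\int_{\partial\Om}H\zeta=\int|\nabla^2u|^2\zeta+\frac12\int v\,\Delta\zeta .
\end{equation}
Where $u$ is stable and $p\neq0$, the inequality $Q(|p|\eta)\ge0$ and the coarea formula give the Sternberg--Zumbrun inequality
\begin{equation}\label{SZ}
\int_{-1}^1\int_{\{u=t\}}|A|^2|p|\eta^2\,dt\le\int|p|^2|\nabla\eta|^2 .
\end{equation}

The tensor $T=\rho I-p\otimes p$ satisfies $\Div T=0$, $T\nu=0$, $0\le T\le I$ and $\operatorname{tr}T=m\rho+v/2$. Let $\xi\ge0$ be Lipschitz. Integrating the divergence of $\xi(y)T(y)(y-x)$ over $\Om\cap B_r(x)$ gives
\begin{equation}\label{mono}
\frac d{dr}\Big(r^{-m}\int_{B_r(x)}\rho\xi\Big)\ge\frac{r^{-m-1}}2\int_{B_r(x)}v\xi-r^{-m}\int_{B_r(x)}|\nabla\xi| .
\end{equation}
In particular \eqref{growth} implies $|\Om\cap B_r(x)|\le Cr^m$ for all $x$ and $r$.

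\begin{lem}\label{lower}
For $x\in\Om$ and $r\ge1$, the component $U$ of $\Om\cap B_r(x)$ containing $x$ satisfies $|U|\ge c(n)r^m$.
\end{lem}
\begin{proof}
Integrating $\Div(|\xi|up)$ gives $\int_{\partial\Om}|\xi|\le\int(|\nabla\xi|+|\xi|)$. The Sobolev inequality for the $BV$ function $\xi\chi_\Om$ therefore reads
\begin{equation}\label{sob}
\|\xi\|_{n/(n-1)}\le C\int(|\nabla\xi|+|\xi|).
\end{equation}
Thus $y(s)=|U\cap B_s(x)|>0$ satisfies $y^{m/n}\le C(y'+y)$, and so $y(1)\ge c$. Now use \eqref{mono} with $\xi=\chi_U$.
\end{proof}

\begin{lem}\label{FK}
Assume \eqref{growth}. If $\xi\ge0$ is Lipschitz with compact support in $\overline\Om$, and $S=\{\xi>0\}$, then
\[\|\xi\|_2\le C\big(|S|^{1/n}+|S|^{1/m}\big)\|\nabla\xi\|_2 .\]
\end{lem}
\begin{proof}
Applying \eqref{sob} to $\xi^2$ gives $\|\xi\|_{2n/(n-1)}^2\le C\|\xi\|_2(\|\nabla\xi\|_2+\|\xi\|_2)$. By H\"older's inequality this proves the lemma when $|S|$ is small. By interpolation it also gives, for every $\theta>0$,
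\[\|\xi\|_2\le\theta(\|\nabla\xi\|_2+\|\xi\|_2)+C_\theta\|\xi\|_1 .\]
Take a maximal $\frac12$-separated set $\{x_i\}\subset\Om$. Apply the last inequality to $\xi$ times a cut-off for $B_{1/2}(x_i)\subset B_1(x_i)$, and sum the squares. With $\theta$ small and $\bar\xi(x)=\int_{B_2(x)}\xi$, Lemma \ref{lower} yields
\[\|\xi\|_2\le C\|\nabla\xi\|_2+C\|\bar\xi\|_2 .\]
By \eqref{mono}, for $R\ge2$,
\[\bar\xi(x)\le CR^{-m}\int_{B_R(x)}\xi+C\int_2^Rr^{-m}\int_{B_r(x)}|\nabla\xi|\,dr .\]
The operator $g\mapsto r^{-m}\int_{B_r(x)}g$ has norm at most $C$ on $L^2(\Om)$, and at most $Cr^{-m/2}$ from $L^1(\Om)$ to $L^2(\Om)$. Hence
\[\|\xi\|_2\le CR\|\nabla\xi\|_2+CR^{-m/2}|S|^{1/2}\|\xi\|_2 .\]
Take $R$ to be a large multiple of $1+|S|^{1/m}$.
\end{proof}

\section{A sheeting theorem}

For a unit vector $e$, put $p'=p-(p\cdot e)e$ and
\[F=F_e=\big(|p'|^2+\gamma v^2\big)^{1/2},\qquad \gamma=\frac1{36n}.\]
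Note that $F\le1$ and $|\nabla F|\le C|\nabla^2u|$.

\begin{lem}\label{key}
Where $F>0$, we have $F\Delta F\ge\frac\gamma9|\nabla^2u|^2$ in $\Om$ and $\partial_\nu F=HF$ on $\partial\Om$.
\end{lem}
\begin{proof}
The boundary identity follows from \eqref{basic}. At an interior point write $M=\nabla^2u$ and $p'=r\tau$, where $r\ge0$ and $\tau\perp e$ is a unit vector. Let $e_1,\dots,e_{n-2}$ be an orthonormal basis of $\{\tau,e\}^\perp$, and put $a=\sum_i|Me_i|^2$. Since $\Delta p'=0$ and $\nabla v=-2Mp$,
\begin{align*}
F\Delta F&=a+|M\tau|^2+\gamma|\nabla v|^2-\frac{|rM\tau+\gamma v\nabla v|^2}{F^2}-2\gamma v|M|^2\\
&=a+\frac\gamma{F^2}\big|M(2rp+v\tau)\big|^2-2\gamma v|M|^2 .
\end{align*}
The vector $2rp+v\tau$ lies in the plane of $\tau$ and $e$, and its squared length is $4r^2+v^2$. Let $w$ be its direction, let $w^\perp$ complete an orthonormal basis of this plane, and put $b=|Mw|^2$. Then
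\[\frac{4r^2+v^2}{F^2}=4+\frac{(1-4\gamma)v^2}{F^2}\ge4+\frac{v^2}2 .\]
Since $M$ is trace free, $M(w^\perp,w^\perp)^2\le\frac98M(w,w)^2+9(n-2)a$. By the symmetry of $M$ it follows that $|M|^2\le9na+\frac{17}8b$. As $0\le v\le1$,
\[F\Delta F\ge(1-18n\gamma)a+\gamma\Big(4+\frac{v^2}2-\frac{17v}4\Big)b\ge\frac a2+\frac{\gamma b}4\ge\frac\gamma9|M|^2 .\qedhere\]
\end{proof}

\begin{prop}
Let $0<k\le\gamma/18$ and $G_k=(F-k\rho)_+$. If $u$ is stable near the support of $\zeta$, then
\begin{align}
\int\frac{G_k}F|\nabla^2u|^2\zeta^2&\le C\int G_k^2|\nabla\zeta|^2,\label{cac1}\\
\int|\nabla^2u|^2\zeta^2&\le C\int F^2|\nabla\zeta|^2 .\label{cac2}
\end{align}
\end{prop}
\begin{proof}
We have $\Delta\rho=|\nabla^2u|^2$ and $\partial_\nu\rho=H\rho$. So, near the support of $G_k$, the function $F-k\rho$ is smooth, satisfies the Robin condition of Lemma \ref{key}, and has Laplacian at least $\frac\gamma{18F}|\nabla^2u|^2$. Integration by parts gives
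\[0\le Q(G_k\zeta)=\int G_k^2|\nabla\zeta|^2-\int G_k\,\Delta(F-k\rho)\,\zeta^2,\]
which is \eqref{cac1}. For \eqref{cac2} let $k\to0$. Almost everywhere on $\{F=0\}$ we have $\nabla p'=0$, and hence $\nabla^2u=0$ because it is trace free.
\end{proof}

This proposition does not use \eqref{growth}. In the rest of Part I we assume \eqref{growth}.

\begin{thm}\label{sheet}
There is $\e_0>0$ with the following property. Let $u$ be stable in $B_R(x)$, $R\ge1$, and let $U$ be a union of components of $\Om\cap B_R(x)$. If $E:=R^{-m}\int_UF^2\le\e_0$, then $F\le C\sqrt E$ in $U\cap B_{R/2}(x)$.
\end{thm}
\begin{proof}
Fix $0<k\le\gamma/18$ and put
\[k_i=k(1-2^{-i-1}),\qquad r_i=\tfrac R2(1+2^{-i}),\qquad Y_i=R^{-m}\int_{U\cap B_{r_i}(x)}G_{k_i}^2 .\]
Let $\zeta_i$ be a standard cut-off for $B_{r_{i+1}}(x)\subset B_{r_i}(x)$, and let $\xi=G_{k_{i+1}}\zeta_i\chi_U$. On $S=\{\xi>0\}$ we have $G_{k_i}\ge k2^{-i-3}$, and so $G_{k_i}/F\ge c2^{-i}$. By Chebyshev's inequality and \eqref{cac1},
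\[|S|\le C4^ik^{-2}R^mY_i,\qquad\int|\nabla\xi|^2\le C8^iR^{m-2}Y_i .\]
Since $|S|\le CR^m$ and $R\ge1$, Lemma \ref{FK} gives $\|\xi\|_2\le CR(|S|/R^m)^{1/n}\|\nabla\xi\|_2$. Therefore
\[Y_{i+1}\le C\,32^i\,Y_i\,(Y_i/k^2)^{2/n}.\]
Hence $Y_i\to0$ if $Y_0\le ck^2$. As $Y_0\le E$, we may take $k=C\sqrt E$ when $\e_0$ is small. Then $F\le k\rho\le k$ in $U\cap B_{R/2}(x)$.
\end{proof}

Fix a small $\e_1=\e_1(n)$. If $F_e\le\e_1$ in a large ball, then $|p\cdot e|\ge1/2$ there. Every component of $\Om$ passing near the centre is then a \emph{layer} $\{f^-<x\cdot e<f^+\}$, across which $u$ runs monotonically between $-1$ and $1$. Its level sets have slope $O(\sup F)$, and its thickness is $2+O(\sup F)$. On each segment in direction $e$ across a layer, $v$ and the oscillation of $p$ are bounded by $C$ times the integral of $|\nabla^2u|$ over that segment.

\section{Blowing down analysis}

Define varifolds by
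\[V_R(\psi)=\frac1{2R^m}\int\psi(x/R,\,p^\perp)\,\rho\,dx,\]
with an arbitrary plane where $p=0$. A \emph{blowing down limit} is a limit $V$ of $V_{R_j}$ with $R_j\to\infty$. These limits form a compact connected set $\mathcal V$. We write $\reg V$ for the smooth part of the support of $V$ outside the origin.

\begin{prop}\label{blow}
Let $V=\lim V_{R_j}$.
\begin{enumerate}
\item $V$ is a stationary integral cone.
\item Near each compact subset of $\reg V$, the set $\Om/R_j$ is a union of layers. Their number is the multiplicity of $V$, and their level sets and boundaries converge to $\reg V$ in $C^1$.
\item $\reg V$ is stable, connected and two-sided. If $n\le7$, then $V$ is a multiple of a hyperplane. Otherwise its singular set has dimension at most $n-8$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1.} By \eqref{mono}, $R^{-m}\int_{B_R}\rho$ has a finite limit and $R^{-m}\int_{B_R}v\to0$. Since $T$ differs from $\rho$ times the projection onto $p^\perp$ by $O(v)$, the varifold $V$ is stationary. Its mass ratios at the origin are constant. By Lemma \ref{lower}, $\Om/R_j$ converges locally in the Hausdorff sense to the support of $V$, and the density of $V$ there is bounded below. So $V$ is rectifiable \cite{Al} and is a cone.

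{\bf Step 2.} Suppose that a tangent cone at $y\ne0$ is supported in a hyperplane. Then Theorem \ref{sheet} applies in $B_{rR_j}(R_jy)$ for some small $r$ and all large $j$. So near $y$, the set $\Om/R_j$ is a union of boundedly many layers.

By \eqref{green} and \eqref{cac2}, $\int H=O(R_j^{m-2})$ on their boundaries. Thus the rescaled boundary graphs $g_j$ are uniformly Lipschitz, and their mean curvatures tend to $0$ in $L^1$. Let $g$ be a uniform limit. Testing the equation with a cut-off times $g_j-g$ gives $Dg_j\to Dg$ in $L^2_{loc}$. Hence $g$ is a Lipschitz solution of the minimal surface equation, and so is smooth. The limits are ordered, so any two coincide or are disjoint.

The identity $\int|p|^2\zeta=\int_{\partial\Om}\zeta-\int u\,p\cdot\nabla\zeta$ shows that each layer contributes multiplicity one. Theorem \ref{sheet}, applied at smaller scales with $e$ normal to the limit, gives $C^1$ convergence. Almost every point has a tangent plane, so (1) and (2) follow.

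{\bf Step 3.} Let $\eta\ge0$ have compact support in $\reg V$, and extend it to be constant along normals. The integral of $|A|^2$ is lower semicontinuous under $C^1$ convergence. By Fatou's lemma, for each layer $L_j$ and each continuous $\chi\ge0$,
\begin{equation}\label{lsc}
\liminf_jR_j^{2-m}\int_{L_j}\chi(u)|A|^2\eta(x/R_j)\ge\int_{-1}^1\chi\cdot\int_{\reg V}|A|^2\eta .
\end{equation}
Here $A$ on the left belongs to the level sets. Together with \eqref{SZ}, this shows that $\reg V$ is stable.

{\bf Step 4.} We claim that no tangent cone at $y\ne0$ is supported on $C_0\times\R^{m-1}$, where $C_0\subset\R^2$ is a finite union of rays other than a line. We use the slicing argument of \cite{SS,TW}.

Otherwise, a diagonal argument gives points $x_j$ and radii $r_j\to\infty$ around which the rescaled solutions converge to this cone. The convergence is by layers away from the axis. Write $x-x_j=(z,y')\in\R^2\times\R^{m-1}$, and fix a small $\sigma>0$.

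For almost every $t\in(-1,1)$ and $|y'|<r_j$, the set $\{u=t\}$ meets the disc $\{|z|\le\sigma r_j\}\times\{y'\}$ in disjoint smooth curves. These cross the boundary circle along the rays of $C_0$, and every ray occurs. A curve of small total curvature joins opposite rays, and two such curves along different lines would cross. So some curve has total curvature at least $c_0=c_0(C_0)>0$.

The coarea formula in each disc, \eqref{cac2} and \eqref{growth} now give
\[c\,c_0r_j^{m-1}\le\int_{\{|z|\le\sigma r_j,\,|y'|<r_j\}}|\nabla^2u|\le C\big(r_j^{m-2}\big)^{1/2}\big(\sigma r_j^m\big)^{1/2}.\]
This is false for small $\sigma$.

{\bf Step 5.} By \cite{Wi}, a stationary integral $m$-varifold of codimension one with stable regular part and no classical singularities has a singular set of dimension at most $m-7$, which is empty if $m\le6$. By Steps 3 and 4 this applies to $V$ in $\R^n\setminus\{0\}$. For $n\le7$, Simons' theorem \cite{Sim} shows that each component of $\reg V$ is flat. Since the link is embedded, there is only one.

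Let $n\ge8$. The singular set is small enough that each component of $\reg V$ is stationary in $\R^n$, and its closure contains the origin. By \cite{Il}, stationary integral hypersurfaces whose supports meet in an $\mathcal H^{m-2}$-null set are disjoint. So $\reg V$ is connected. It is two-sided because it is properly embedded in the complement of the singular set, which is simply connected.
\end{proof}

\begin{lem}\label{dich}
If one blowing down limit is a multiple of a hyperplane, then all of them are.
\end{lem}
\begin{proof}
Such limits form a closed subset of the connected set $\mathcal V$. We show that this subset is open. Let $V\in\mathcal V$ be close to a multiple of $e^\perp$. By Theorem \ref{sheet} and Step 2, the link of $V$ is smooth and its normal $N$ satisfies $N\cdot e\ne0$. Integrating $\Delta(N\cdot e)+|A|^2N\cdot e=0$ over the link gives $A=0$.
\end{proof}

\section{Refined asymptotics}

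In this section all blowing down limits are hyperplanes, and we prove (I). They have the same multiplicity $N$. By Proposition \ref{blow}, $\Om$ consists of $N$ layers in every large annulus $\mathcal A_R=B_{4R}\setminus B_R$. These fit together into ends $\Om_1,\dots,\Om_N$. Fix $i$ and put
\[E(R)=\min_eR^{-m}\int_{\Om_i\cap\mathcal A_R}F_e^2 .\]
This function is continuous and tends to $0$.

If $F_e\le\delta$ on $\Om_i$ in a slightly larger annulus, then \eqref{cac2} and \eqref{green} give
\begin{equation}\label{err}
\int_{\Om_i\cap\mathcal A_R}|\nabla^2u|^2\le CR^{m-2}\delta^2,\qquad\int_{\partial\Om_i\cap\mathcal A_R}H\le CR^{m-2}\delta .
\end{equation}

\begin{lem}\label{rate}
For every $0<\beta<2(m-1)$ we have $E(R)=O(R^{-\beta})$.
\end{lem}
\begin{proof}
Suppose not. Let $R_j$ maximize $E(R)\min(R,j)^\beta$ over large $R$. Then $R_j\to\infty$, and $E_j=E(R_j)>0$ satisfies
\[E(KR_j)\le E_j\max(1,K^{-\beta}).\]
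Let $e_j$ be optimal for $R_j$. The optimal directions on two overlapping annuli differ by at most $C$ times the sum of the values of $\sqrt E$. By Theorem \ref{sheet}, for each fixed $K$ and large $j$,
\[F_{e_j}\le C\sqrt{E_j}\,\big(K^{-\beta/2}+\log(2+K)\big)\quad\text{in }\Om_i\cap\mathcal A_{KR_j}.\]

Write the upper boundary of $\Om_i$ as a graph $f_j$ over $e_j^\perp$. Put $g_j(y)=(f_j(R_jy)-c_j)/(R_j\sqrt{E_j})$, with suitable constants $c_j$. By \eqref{err},
\[\Div\Big(Dg_j\big/\sqrt{1+E_j|Dg_j|^2}\Big)=O(1/R_j)\quad\text{in }L^1_{loc}(\R^m\setminus\{0\}).\]
As in Step 2 above, a subsequence converges strongly in $W^{1,2}_{loc}$ to a harmonic function $g$ on $\R^m\setminus\{0\}$. It satisfies $|Dg|\le C(|y|^{-\beta/2}+\log(2+|y|))$. Since $\beta/2<m-1$, $g$ is affine.

Let $e_j'$ be normal to the graph of $\sqrt{E_j}\,g$. Comparing $p$ with its value on the upper boundary and using \eqref{err}, we get
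\[R_j^{-m}\int_{\Om_i\cap\mathcal A_{R_j}}F_{e_j'}^2\le CE_j\int_{\{1/2<|y|<5\}}|Dg_j-Dg|^2+CR_j^{-2}E_j=o(E_j).\]
This contradicts the definition of $E_j$.
\end{proof}

So the optimal directions converge. The limit is the same for all ends, since each blowing down limit is a single hyperplane, and we take it to be $e_n$. For every small $\e>0$, Theorem \ref{sheet} gives
\begin{equation}\label{Fdecay}
F_{e_n}\le C|x|^{1-m+\e}\quad\text{in }\Om\text{, for }|x|\text{ large}.
\end{equation}
Summing \eqref{err} over dyadic annuli proves (I)(3).

The function $f=f_i^+$ satisfies $\Delta f=\Div X+h$, where $|X|\le|Df|^3$ and $|h|=H$. By \eqref{err} and \eqref{Fdecay}, $|X|=O(|x'|^{-m-1+3\e})$, and the mean of $|h|$ over $\{|x'|\sim R\}$ is $O(R^{-m-1+\e})$. Cut $f$ off near the origin and subtract the Newtonian potential of its Laplacian. What remains is an entire harmonic function of sublinear growth, hence a constant. Expanding the potential gives
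\[f=\text{const}+a_i\Gamma+\mathcal R,\qquad R^{-m}\int_{\{|x'|\sim R\}}|\mathcal R|=O(R^{1-m+\e}).\]
Also $|D\mathcal R|=O(R^{1-m+\e})$. Hence the supremum $s$ of $|\mathcal R|$ on $\{|x'|\sim R\}$ satisfies $s^{m+1}\le CR^{1+\e}R^{m(1-m+\e)}$, that is,
\[s\le CR^{2-m-\frac1n+\e}.\]
Since $f_i^+-f_i^-=2+O(R^{1-m+\e})$, this proves (I)(1).

Let $\zeta=\zeta_0(x'/R)$, where $\zeta_0$ is a cut-off equal to $1$ near the origin. The vector $\nabla'u+u_nDf_i^+$ vanishes on the upper boundary of $\Om_i$. So \eqref{err} and \eqref{Fdecay} give
\begin{equation}\label{flux}
T(e_n,\nabla\zeta)=-u_n\nabla'u\cdot\nabla\zeta=Df_i^+\cdot\nabla\zeta+o(1)\quad\text{in }L^1(\Om_i).
\end{equation}
Since $\int T(e_n,\nabla\zeta)=0$, we get $\sum_i\int_{\R^m}Df_i^+\cdot\nabla\zeta\to0$. By (I)(1) this is the balancing formula.

If $N=1$, then $a_1=0$. Testing $\Div T=0$ with $(x_n-b_1)\zeta e_n$ gives
\[\int\Big(\frac v2+|\nabla'u|^2\Big)\zeta=-\int(x_n-b_1)\,T(e_n,\nabla\zeta).\]
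Use \eqref{flux} and integrate first in $x_n$. The right side is $o(1)+O(R^{2-m-\frac1{2n}+\e})$, which tends to $0$. So $\nabla'u\equiv0$.

If $u$ is stable in $\R^n$, then Theorem \ref{sheet} in $B_R$, with $R\to\infty$, gives $F_{e_n}\equiv0$. This completes the proof of (I).

\section{Multiplicity one}

Now no blowing down limit is a hyperplane. Then $n\ge8$, and each $V\in\mathcal V$ has constant multiplicity on $\reg V$.

Call $x\in\partial\Om$ \emph{$\e$-regular} if $F_e\le\e_1$ in $\Om\cap B_{\e|x|}(x)$ for some $e$. Every $V\in\mathcal V$ has a regular point. The hypothesis of Theorem \ref{sheet} near that point persists for nearby elements of $\mathcal V$, and along the ray through it. By compactness we can therefore fix $\e>0$ with the following property. Each $V=\lim V_{R_j}$ has a nonempty open subcone $U_V\subset\reg V$ such that boundary points $x_j$ with $x_j/R_j$ converging into $U_V$ are $\e$-regular for large $j$.

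\begin{prop}\label{mult}
Every $V\in\mathcal V$ has multiplicity one.
\end{prop}
\begin{proof}
{\bf Step 1.} For $x\in\partial\Om$ let $\ell(x)=\inf\{t>0:x+t\nu(x)\in\overline\Om\}$. Suppose that the limit along some sequence $R_j^0$ has multiplicity at least two. Then
\[J_j:=\inf\{\ell(x)+2:\ x\text{ is $\e$-regular},\ |x|\ge R_j^0\}\]
satisfies $2\le J_j=o(R_j^0)$. Choose admissible points $x_j$ with $\ell(x_j)+2\le2J_j$, and put $R_j=|x_j|$. Along a subsequence, $V_{R_j}\to V$ and $x_j/R_j\to y_0$. Step 2 of Proposition \ref{blow} shows that $y_0\in\reg V$.

The normal segment at $x_j$ has length $o(R_j)$, so it crosses a gap between two consecutive layers converging to $\reg V$. As $\reg V$ is connected and two-sided, the two sheets bounding this gap are, after rescaling, normal graphs $g_j^1<g_j^2$ over an exhaustion of $\reg V$. They tend to $0$ in $C^1_{loc}$. The unscaled width $w_j=R_j(g_j^2-g_j^1)$ equals $(1+o(1))\ell$ at the corresponding points.

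{\bf Step 2.} The mean curvature vectors of both sheets point into the gap. Subtracting their equations gives
\[-\mathcal L_jw_j=(1+o(1))R_j^2(H_1+H_2)\ge0 .\]
Here $\mathcal L_j$ is a linear operator in divergence form whose coefficients converge locally uniformly to those of $\mathcal L=\Delta+|A|^2$.

By the weak Harnack and Caccioppoli inequalities for positive supersolutions, $w_j/J_j$ is bounded in $W^{1,s}_{loc}(\reg V)$ for some $s>1$. Pass to a weak limit $w\ge0$, and let $\kappa=\lim2/J_j$.

To estimate the right side, take $\eta$ as in \eqref{lsc} and write $\eta_j=\eta(x/R_j)$. On a layer $L_j$, apply \eqref{green} with $\zeta=(1\pm u)\eta_j$:
\[2\int_{\partial L_j\cap\{u=\pm1\}}H\eta_j=\int_{L_j}(1\pm u)|\nabla^2u|^2\eta_j+\frac12\int_{L_j}v\big((1\pm u)\Delta\eta_j\pm2p\cdot\nabla\eta_j\big).\]
On the support of $\eta_j$ we have $\int v\le C\int|\nabla^2u|\le CR_j^{m-1}$, and $p\cdot\nabla\eta_j=o(1/R_j)$. So the last term is $o(R_j^{m-2})$. By \eqref{lsc}, each of the two sheets satisfies
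\begin{equation}\label{HA}
\liminf_jR_j^{2-m}\int H\eta_j\ge\int_{\reg V}|A|^2\eta .
\end{equation}
Hence $-\mathcal Lw\ge\kappa|A|^2$. In other words $\Phi=w+\kappa\ge0$ satisfies $\mathcal L\Phi\le0$. By the definition of $J_j$, $\Phi\ge1$ almost everywhere on $U_V\setminus B_2$.

{\bf Step 3.} The singular set of the link of $V$ has zero capacity, and $A\not\equiv0$. So there is a smooth domain $\omega$, compactly contained in the regular part of the link and meeting $U_V$, on which $-\Delta-|A|^2$ has first Dirichlet eigenvalue $-\lambda<0$. Let $\psi>0$ be the eigenfunction and put $\bar\Phi(r)=\int_\omega\Phi(r\theta)\psi(\theta)\,d\theta$. In the sense of distributions,
\[(r^{m-1}\bar\Phi')'\le-\lambda r^{m-3}\bar\Phi .\]
Since $\bar\Phi\ge c>0$ for $r\ge2$, we get $\bar\Phi'\le-c'/r$ for large $r$. Thus $\bar\Phi$ becomes negative, a contradiction.
\end{proof}

It remains to count the ends. Fix $R$ and a limit $V=\lim V_{R_j}$. The single layer over a large connected compact subset of $\reg V$ lies in one component of $\Om\setminus\overline{B_R}$. The rest of $\Om\cap B_{2R_j}$ has volume at most $\delta R_j^m$, where $\delta$ is as small as we wish. By Lemma \ref{lower}, every unbounded component has volume at least $cR_j^m$ in $B_{2R_j}$. So there is only one, and Theorem \ref{main1} is proved.

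\part{Solutions without a growth assumption}

In this part $u$ satisfies the hypotheses of Theorem \ref{main2}. If $\partial\Om$ is bounded, $\Om$ has at most one end, so we assume that $\partial\Om$ is unbounded. The symbol $o(1)$ refers to $|x|\to\infty$ unless a sequence is specified.

\section{Finiteness of ends}

\begin{lem}\label{layers}
Outside a large ball, every point of $\Om$ lies in a layer. Translations of these layers to infinity converge smoothly to a slab of width $2$ on which $u$ is affine. In particular $v$ and $\nabla^2u$ are $o(1)$.
\end{lem}
\begin{proof}
Let $x_j\in\partial\Om$ tend to infinity. By \eqref{flat} and embeddedness, the sheets of $\partial\Om-x_j$ converge to parallel hyperplanes. Let $\delta_j\in(0,\infty]$ be the distance from $x_j$ to the next sheet on the side of $\Om$.

If $\delta_j\to0$, then $u$ has the same value on both sheets, because $|p|\le1$. So $(u(x_j+\delta_j\,\cdot)-u(x_j))/\delta_j$ converges in $C^1$, up to the boundary, to a bounded harmonic function vanishing on both sides of a slab. This function is zero, which contradicts $|\nabla u|=1$.

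Hence $u(x_j+\cdot)$ converges in $C^1$ to a bounded harmonic function in a slab or half space, with constant boundary values and unit gradient on the boundary. This forces a slab of width $2$ and an affine function. The convergence is smooth by \cite{KN}.

The layers so obtained form an open and closed subset of $\Om$ outside a large ball. Every component of $\Om$ there touches $\partial\Om$, since otherwise it would be the whole exterior of the ball.
\end{proof}

Fix a regular value $t_0\in(-\frac12,\frac12)$ of $u$, and let $\Sigma=\{u=t_0\}$. Far from the origin, the gradient lines identify $\Om$ with $\Sigma\times(-1,1)$, with metric distortion $1+o(1)$. Every component of $\Sigma$ meets a fixed ball, since otherwise its layer would be a component of $\Om$. So $\Sigma$ has finitely many components, and it has at least as many ends as $\Om$. Let $h_\Sigma$ be its mean curvature.

\begin{lem}\label{stabS}
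For every $\e>0$ there is $R$ such that, for $\eta$ with compact support in $\Sigma\setminus B_R$,
\[\int_\Sigma\big(|A|^2+|h_\Sigma||A|+h_\Sigma^2\big)\eta^2\le(1+\e)\int_\Sigma|\nabla\eta|^2 .\]
\end{lem}
\begin{proof}
Extend $\eta$ to be constant along gradient lines. Testing $\Delta v=-2|\nabla^2u|^2$ with $(1-u^2)\eta^2$ and using $p\cdot\nabla\eta=0$ gives
\[\int v|p|^2\eta^2=\int(1-u^2)\big(|\nabla^2u|^2\eta^2-\eta\nabla v\cdot\nabla\eta\big).\]
Together with \eqref{cac2}, this shows that $g=v+|\nabla^2u|^2$ satisfies $\int g\eta^2\le C\int_\Sigma|\nabla\eta|^2$.

Fix a small $\delta>0$. For $|u(x)|\le1-\delta$, let $\bar g(x)$ be the mean of $g$ over $B_{\delta/2}(x)\subset\Om$. Since $g$ is bounded, the local Poincar\'e inequality gives
\begin{equation}\label{gbar}
\int_{\{u=t\}}\bar g\eta^2\le C_\delta\int_\Sigma|\nabla\eta|^2\qquad\text{for }|t|\le1-\delta .
\end{equation}
Interior estimates for $u$, and then for $v\ge0$, give $|\nabla^2u|^2+|\nabla v|+|\nabla^2v|\le C_\delta\bar g$. We also have
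\begin{equation}\label{transport}
(p\cdot\nabla)\nabla^2u=-\tfrac12\nabla^2v-(\nabla^2u)^2,\qquad|h_\Sigma|=\frac{|p\cdot\nabla v|}{2|p|^3}.
\end{equation}
Since $\nabla^2u=o(1)$, the derivative of $|A|^2$ along gradient lines is $o(1)\bar g$. The same is true of $|h_\Sigma||A|+h_\Sigma^2$. Now restrict \eqref{SZ} to $|t|\le1-\delta$ and use \eqref{gbar}:
\[(2-2\delta)\int_\Sigma\big(|A|^2+|h_\Sigma||A|+h_\Sigma^2\big)\eta^2\le(2+o(1))\int_\Sigma|\nabla\eta|^2 .\]
Choose first $\delta$ and then $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (1)]
{\bf Case 1: $n=3$.} The Gauss curvature satisfies $-2K\le|A|^2$. So $-\Delta+K$ is nonnegative outside a compact subset of $\Sigma$, and it has finite index \cite{De}. A complete surface with this property is conformally a closed surface with finitely many punctures \cite{FC,BC}. In particular $\Sigma$ has finitely many ends, and they are parabolic.

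{\bf Case 2: $n\ge4$.} We have $\Div_\Sigma(x/|x|^2)\ge(m-2)/|x|^2$. The first variation formula and the bound for $h_\Sigma^2$ in Lemma \ref{stabS} give
\begin{equation}\label{hardy}
\int_\Sigma\frac{\eta^2}{|x|^2}\le C\int_\Sigma|\nabla\eta|^2
\end{equation}
for $\eta$ supported outside a large ball. By Lemma \ref{lower}, $|x|^{-2}$ is not integrable on any end of $\Sigma$. So all ends are nonparabolic. By \cite{LT}, their number is at most the dimension of the space of harmonic functions on $\Sigma$ with finite Dirichlet integral.

Let $f$ be such a function and put $q=|\nabla f|$. The Bochner formula, the refined Kato inequality and the Gauss equation give
\[q\Delta q\ge\frac{|\nabla q|^2}{m-1}-\big(|A|^2+|h_\Sigma||A|\big)q^2 .\]
Apply Lemma \ref{stabS} to $\eta=q\zeta$, with $\zeta$ supported outside $B_R$. This yields
\[\frac1{m-1}\int_\Sigma|\nabla q|^2\zeta^2\le\int_\Sigma q^2|\nabla\zeta|^2+\e\int_\Sigma|\nabla(q\zeta)|^2 .\]
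For small $\e$ we obtain $\int_\Sigma|\nabla(q\zeta)|^2\le C\int_\Sigma q^2|\nabla\zeta|^2$.

Let $\zeta$ rise from $0$ to $1$ in $B_{2R}\setminus B_R$, and send its outer cut-off to infinity. By \eqref{hardy},
\[\int_{\Sigma\cap B_{4R}}|\nabla f|^2\le C_R\int_{\Sigma\cap B_{2R}}|\nabla f|^2 .\]
By unique continuation, the right side defines a norm modulo locally constant functions. By interior estimates its unit ball is precompact. So the space is finite dimensional.
\end{proof}

\section{Curvature decay and energy growth}

\begin{lem}\label{local}
Let $\lambda$ be small, and let $B_{1/\lambda}(x_0)$ lie far from the origin. If $|A_{\partial\Om}|\le\lambda$ in this ball, then in $\Om\cap B_{1/(2\lambda)}(x_0)$
\[|\nabla^2u|\le C\lambda,\qquad v+|\nabla v|\le C\lambda^2,\]
and $|\nabla^2v|\le C_\delta\lambda^2$ where $|u|\le1-\delta$.
\end{lem}
\begin{proof}
For small $\theta>0$ and $s=1,2$, put
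\[\phi=\lambda^s+\exp\Big(\theta\big(\sqrt{1+|x-x_0|^2}-1/\lambda\big)\Big).\]
By Lemma \ref{layers}, $\Delta\big((2-u^2)\phi\big)\le-\phi$. The function $|\nabla^2u|$ is subharmonic and bounded, and it is at most $C\lambda$ on $\partial\Om$. Comparison with $C(2-u^2)\phi$, $s=1$, gives the first bound in a slightly smaller ball. Then $|\Delta v|\le C\lambda^2$, and comparison with $s=2$ in that ball gives $v\le C\lambda^2$. The derivative bounds follow from elliptic estimates at unit scale.
\end{proof}

By \eqref{transport}, $h_\Sigma$ and $\nabla h_\Sigma$ are $O(\lambda^2)$. So $\lambda\Sigma$ has uniform local $C^{2,\alpha}$ bounds, and its limits as $\lambda\to0$ are minimal.

\begin{prop}
If $n\le7$, then \eqref{decay} holds.
\end{prop}
\begin{proof}
Suppose not. As in \cite{W}, the doubling lemma \cite{PQS} gives points $y_j\in\partial\Om$ with $\lambda_j=|A_{\partial\Om}(y_j)|\to0$ and $\lambda_j|y_j|\ge2j$, such that $|A_{\partial\Om}|\le2\lambda_j$ in $B_{j/\lambda_j}(y_j)$. The sheet of $\lambda_j(\Sigma-y_j)$ in the layer at $y_j$ converges in $C^2$ to a complete two-sided minimal immersion. It is stable by Lemma \ref{stabS}, and hence flat by the stable Bernstein theorem \cite{HLW}.

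By Lemma \ref{local} and \eqref{transport}, $\nabla^2u=o(\lambda_j)$ on $\{|u|\le1-\delta\}\cap B_{10}(y_j)$ in this layer, for each $\delta>0$. Since $|\nabla^2u|\le C\lambda_j$ throughout, its $L^2$ norm on the layer in $B_{10}(y_j)$ is $o(\lambda_j)$.

By the Poincar\'e inequality, there is $e$ for which $p'$ has $L^2$ norm $o(\lambda_j)$ near $y_j$. This vector is harmonic and satisfies $\partial_\nu p'=Hp'$, with uniformly smooth data. So $\nabla p'(y_j)=o(\lambda_j)$. As $\nabla^2u$ is trace free, $\nabla^2u(y_j)=o(\lambda_j)$, which contradicts the definition of $\lambda_j$.
\end{proof}

From now on we assume \eqref{decay} and prove \eqref{growth}. By Lemma \ref{local}, $H=O(|x|^{-2})$.

\subsection{The case $n=3$}

The ends of $\Sigma$ are parabolic, so Lemma \ref{stabS} gives $\int_\Sigma|A|^2<\infty$. The scale invariant $C^{2,\alpha}$ bounds then give $|x||A|\to0$ on $\Sigma$.

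Hence $|x|^2$ is strictly convex on $\Sigma$ outside a ball, and its critical points there are nondegenerate minima. Under the downward gradient flow, the basins of these minima and the set of points entering the ball are disjoint open sets covering $\Sigma$. Every component of $\Sigma$ meets the ball, so there are no such minima.

It follows that the number of components of $\Sigma\cap\partial B_r$ is constant for large $r$. It also follows that all rescaled limits of sheets of $\Sigma$ are planes through the origin. So long arcs of each component are close to great circles. Distinct great circles cross, so each component, being embedded, is a graph over one great circle. Its length is therefore $O(r)$. Since $|\nabla_\Sigma|x||\to1$, the area of $\Sigma\cap B_R$ is $O(R^2)$, and \eqref{growth} follows.

\subsection{The case $n\ge4$}

Fix a small $\e>0$. For $x\in\partial\Om$ far out, the sheets of $\partial\Om$ within distance $\e|x|$ of $x$ are disjoint, nearly parallel graphs. Let $d(x)$ be the distance from $x$ to the next such sheet $S'$ on the side of $\nu$, and put $d(x)=\infty$ if there is none.

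Let $\mathrm d$ be the ambient distance function to $S'$. At $x$ we have $\Delta\mathrm d\le0$ because $H\ge0$ on $S'$. We also have $|\nabla^2\mathrm d|\le C/|x|$, $\nabla^2\mathrm d\,\nabla\mathrm d=0$ and $\nu\cdot\nabla\mathrm d\le-1/2$. Therefore
\[\Delta_{\partial\Om}d=\Delta\mathrm d-\nabla^2\mathrm d(\nu,\nu)+H\nu\cdot\nabla\mathrm d\le\frac C{|x|}|\nabla_{\partial\Om}d|^2-\frac H2 .\]
For small $\e$ this gives
\begin{equation}\label{sqrt}
\Delta_{\partial\Om}\sqrt d\le-\frac H{4\sqrt d}.
\end{equation}
So for any constant $d_0>0$, the function $w=\min(\sqrt d,\sqrt{d_0})$ is superharmonic on the part of $\partial\Om$ which is far out and satisfies $|x|\ge2d_0/\e$.

Since $m\ge3$ and $H=O(|x|^{-2})$, the function $|x|^{-1/2}$ is strictly superharmonic on $\partial\Om$ far out. This has two consequences. First, $\Om\setminus\overline{B_R}$ has no bounded components for large $R$. Second, if $S$ is a union of components of $\partial\Om\cap\{r\le|x|\le R\}$, with $r\ge2d_0/\e$ large, then
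\begin{equation}\label{maxp}
w(x)\ge\Big(1-\sqrt{r/|x|}\Big)\min_{S\cap\partial B_R}w\qquad\text{for }x\in S .
\end{equation}

By Theorem \ref{main2} (1), we can choose $R_1$ so that $\Om\setminus\overline{B_{R_1}}$ has finitely many components, each with one end. Let $U$ be one of them. It suffices to show that $|U\cap B_R|=O(R^m)$.

Suppose $d(x)\ge c|x|$ on $\partial U$ near infinity. Then for small $c'$ each ball $B_{c'|x|}(x)$, $x\in U$, meets only one layer, and the bound follows by covering. The remaining case is the following.

\begin{lem}
If $\liminf d(x)/|x|=0$ as $x\to\infty$ in $\partial U$, then near infinity $U$ is a single layer, close to a hyperplane in each annulus. In particular $|U\cap B_R|=O(R^m)$.
\end{lem}
\begin{proof}
{\bf Step 1.} Take $x_0\in\partial U$ far out with $d(x_0)/|x_0|$ very small. Put $d_0=9d(x_0)$ and $r=|x_0|/4$. By \eqref{maxp}, the minimum of $w$ on $\partial U\cap\partial B_R$ is at most $2\sqrt{d(x_0)}$ for all large $R$. Hence the lower limit $w_*$ of $w$ at infinity in $\partial U$ is less than $\sqrt{d_0}$.

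{\bf Step 2.} Let $x_j\in\partial U$ tend to infinity with $w(x_j)\to w_*$. We claim that the sheets through $x_j$, rescaled by $|x_j|$, converge away from the origin to a hyperplane, and that $w\to w_*$ in measure on them.

On bounded intrinsic regions away from the origin, $w-w_*+o(1)$ is nonnegative and superharmonic, and it tends to $0$ at $x_j$. By the weak Harnack inequality, $w\to w_*$ in measure. So its rescaled Laplacian tends weakly to $0$.

The set $\{w=\sqrt{d_0}\}$ has vanishing rescaled measure, and $H=O(|x|^{-2})$. Thus \eqref{sqrt} gives $|x_j|^{2-m}\int H\to0$ on these regions. The proof of \eqref{HA} involves only one layer and applies here. It shows that the limit is totally geodesic. Being complete away from the origin, it is a hyperplane, possibly punctured.

{\bf Step 3.} Fix a small $\e_2>0$. Call a sheet \emph{flat at scale $s$} if, in $B_{2s}\setminus B_{s/2}$, it is a graph over a hyperplane through the origin with scale invariant $C^1$ norm at most $\e_2$.

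By Step 2 there are $r_j\to\infty$, $K_j\to\infty$ and sheets $S_j\subset\partial U$ which are flat at all scales in $[r_j,K_j^2r_j]$. Moreover, $S_j$ contains a point $y_j$ with $|y_j|\sim K_jr_j$ and $w(y_j)\to w_*$. Continue $S_j$ outwards, and let $s_j$ be the supremum of the scales up to which it stays flat.

Suppose $s_j<\infty$ for all $j$. Applying \eqref{maxp} to $S_j$ between the radii $r_j$ and $s_j$ gives points $z_j\in S_j$ with $|z_j|=s_j$ and $w(z_j)\to w_*$. By Step 2, $S_j/s_j$ converges to a hyperplane. This hyperplane passes through the origin, because $S_j/s_j$ is flat at all scales between $r_j/s_j\to0$ and $1$. Then $S_j$ is flat at scales slightly beyond $s_j$, a contradiction.

So $s_j=\infty$ for some $j$. Outside a large ball, the layer bounded by $S_j$ is a component of $U$. Since $U$ has one end and no bounded components there, this layer is all of $U$.
\end{proof}

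This proves \eqref{growth}, and completes the proofs of Theorem \ref{main2} and Corollary \ref{main3}.

\end{document}
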